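\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\n}[1]{\|{#1}\|}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sS}{\mathscr{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\title[The quadratic Vinogradov system in finite fields]{The quadratic Vinogradov system in finite fields beyond the Szemer\'edi--Trotter threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a prime $p$ and a set $A\subseteq\F_p$, let $J_s(A)$ count the solutions in $A$ of the quadratic Vinogradov system in $2s$ variables. When $|A|\ll p^{1/2}$, we prove that
\[ J_3(A)\ll |A|^{7/2-1/75} \quad\text{and}\quad J_s(A)\ll_{s,\epsilon}|A|^{2s-3+\frac89\cdot 2^{2-s}+\epsilon}\quad (s\geq 4). \]
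For every $s\geq3$, this improves on a theorem of Mansfield and Mudgal, and also on the exponent $2s-3+2^{2-s}$ obtained by iterating the recently proved Szemer\'edi--Trotter theorem over $\F_p$. The expected exponent $2s-3$ remains open in general, but we obtain a sharp bound for $J_3(A)$ for sets of bounded doubling of any size.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the quadratic case of Vinogradov's mean value theorem for arbitrary subsets of a prime field. For $s\in\mathbb N$ and a finite subset $A$ of a field, write $J_s(A)$ for the number of $(x_1,\dots,x_{2s})\in A^{2s}$ with
\begin{equation}\label{sys}
x_1^j+\dots+x_s^j=x_{s+1}^j+\dots+x_{2s}^j\qquad (j=1,2).
\end{equation}
If $A$ is an interval of integers and $s\geq 3$, the divisor bound gives $J_s(A)\ll_{s,\epsilon}|A|^{2s-3+\epsilon}$, and the exponent $2s-3$ is best possible. Bourgain--Demeter \cite{BD} asked whether the same estimate holds for arbitrary sets, however sparse. Over $\mathbb R$, the Szemer\'edi--Trotter theorem yields the exponent $7/2$ when $s=3$, see \cite{BD} and, for the circle, work of Bombieri--Bourgain \cite{BB}. Iterating it gives the exponent $2s-3+2^{2-s}$. Mudgal \cite{Mu} went beyond this threshold for $s\geq4$, replacing $2^{2-s}$ by $(1/4-1/7246)\cdot2^{4-s}$. The exponent $7/2$ for $s=3$ stood until Cushman--Demeter--Wu \cite{CDW} settled the real problem completely, by an argument that rests on the ordering of $\mathbb R$. We also refer to Li--Yung \cite{LY} for the rational case.

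Now let $p$ be a prime and let $A\subseteq\F_p$. Intervals have $J_s(A)\gg_s|A|^{2s-3}+|A|^{2s-1}/p$, which suggests the following statement. For small sets, it was put forward by Mansfield--Mudgal \cite{MM}.

\begin{conjecture}\label{conj}
For all $s\geq3$, $\epsilon>0$ and $A\subseteq\F_p$, one has
\[ J_s(A)\ll_{s,\epsilon}|A|^{\epsilon}\big(|A|^{2s-3}+|A|^{2s-1}/p\big). \]
\end{conjecture}

We are mainly interested in the range $|A|\ll p^{1/2}$, where the first term dominates. In this range, the main theorem of \cite{MM} states that $J_s(A)\ll|A|^{2s-2-1/9}$ for all $s\geq3$. Since then, Lewko \cite{Le1} and, independently, Miao--Xie \cite{MX} have proved the sharp Szemer\'edi--Trotter theorem over $\F_p$. Iterating this theorem on the parabola, as Lewko does in his work on two-source extractors \cite{Le1}, gives
\begin{equation}\label{thr}
J_s(A)\ll_{s,\epsilon}|A|^{2s-3+2^{2-s}+\epsilon}\qquad(s\geq3,\ |A|\ll p^{1/2});
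\end{equation}
see \cite{Le2} for related work on systems of higher degree. As far as we know, the exponents in \eqref{thr} are the best available. The incidence theorem behind them is sharp, so it cannot be replaced by a stronger general point-line estimate. Our main result lowers the exponent in the critical case $s=3$.

\begin{theorem}\label{t3}
Every $A\subseteq\F_p$ with $|A|\ll p^{1/2}$ satisfies
\[ J_3(A)\ll|A|^{7/2-1/75}. \]
\end{theorem}

We also improve \eqref{thr} for each larger value of $s$, in the same range of $|A|$.

\begin{theorem}\label{t4}
Let $s\geq4$ and $\epsilon>0$. Every $A\subseteq\F_p$ with $|A|\ll p^{1/2}$ satisfies
\[ J_s(A)\ll_{s,\epsilon}|A|^{2s-3+\eta_s+\epsilon},\qquad\text{where}\quad\eta_s=\tfrac89\cdot2^{2-s}. \]
\end{theorem}

Thus the exponent for $s=4$ is $5+2/9$, in place of $5+1/4$ from \eqref{thr}. These results fall short of Conjecture \ref{conj}, which we have not been able to prove or disprove for any $s\geq 3$. We can, however, confirm it for sets of small doubling, with no condition on their size.

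\begin{theorem}\label{tsd}
Let $A\subseteq\F_p$ satisfy $|A|\geq2$ and $|A+A|\leq K|A|$. Then
\[ J_3(A)\ll K^2|A|^3\log|A|+K^3|A|^5/p. \]
\end{theorem}

For bounded $K$, intervals show that this is sharp, including the logarithm (see \cite[(2.51)]{Bo}). The cases $s\geq4$ of Conjecture \ref{conj} for such sets follow from the inequality $J_s(A)\leq|A|^{2s-6}J_3(A)$.

As in \cite{MM}, a bound for $J_3$ leads to a restriction estimate. For $\mathfrak a:\F_p\to\mathbb C$, put
\[ F_{\mathfrak a}(x,y)=\sum_{a\in\F_p}\mathfrak a(a)e^{2\pi i(xa+ya^2)/p}\quad\text{and}\quad \n{F_{\mathfrak a}}_{L^6}^6=p^{-2}\sum_{x,y\in\F_p}|F_{\mathfrak a}(x,y)|^6 . \]

\begin{corollary}\label{cor}
If $\mathfrak a$ is supported on a set $A\subseteq\F_p$ with $|A|\ll p^{1/2}$, then
\[ \n{F_{\mathfrak a}}_{L^6}\ll|A|^{1/12-1/450}\,\n{\mathfrak a}_2 . \]
\end{corollary}

The corresponding exponent in \cite{MM} is $4/27$, while \eqref{thr} gives $1/12$.

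We now describe the idea behind Theorem \ref{t3}. Let $\mathscr A=\{(a,a^2):a\in A\}$, and suppose that the three-fold sums of $\mathscr A$ concentrate on a set $Q$ of size about $|A|^{5/2}$. We estimate the additive energy between $Q$ and $\mathscr A$ from both sides. For the lower bound, we attach a graph to each four-fold sum. If the energy were small, these graphs would have few vertices and hence large codegrees. Applying the Szemer\'edi--Trotter theorem to intersections of two translates of $\mathscr A+\mathscr A$ rules this out, and shows that the energy is at least about $|A|^{17/4}$. For the upper bound, we show that the energy is smaller than this by a power of $|A|$. This second step adapts the higher energy method of Schoen--Shkredov \cite{SS} and Shkredov \cite{Sh} for convex sets; higher energies were also used for the system \eqref{sys} in \cite{Mu}. The upper bound alone gives Theorem \ref{t4}. It is the lower bound that carries the saving from eight variables down to six.

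The paper is arranged as follows. In \S2 we turn the incidence theorem into convolution inequalities and split the set of three-fold sums into regular pieces. In \S3 we state the two energy estimates for these pieces and deduce Theorems \ref{t3} and \ref{t4}. The estimates themselves are proved in \S4, and \S5 contains the proofs of Theorem \ref{tsd} and Corollary \ref{cor}.

\textbf{Notation.} We write $X\ll Y$ if $|X|\leq CY$ for a constant $C$, which may depend on any subscripts and on the constant in the hypothesis $|A|\ll p^{1/2}$. In \S\S2--4, $X\lesssim Y$ means that $X\leq C(\log N)^CY$, where $N$ is defined below and $C$ may also depend on $s$. Convolutions and the norms $\n{\cdot}_q$ are taken with respect to counting measure, and $\one_X$ is the indicator function of $X$.

\section{Preliminaries}

Throughout \S\S2--4, we fix $A\subseteq\F_p$ with $|A|\ll p^{1/2}$. We may assume that $|A|$ is large, and so $p$ is odd. It is convenient to work with the symmetric set
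\[ \sS=\{\pm(a,a^2):a\in A\}\subseteq\F_p^2 . \]
We put
\[ N=|\sS|,\qquad f=\one_{\sS},\qquad P=\sS+\sS,\qquad \rho=\one_P*f, \]
and we write $r_s$ for the $s$-fold convolution of $f$. All of these functions are even. Moreover, $|A|\leq N\leq2|A|$, $|P|\leq N^2$ and $J_s(A)\leq\n{r_s}_2^2$.

The vector $(a+b,a^2+b^2)$ determines $\{a,b\}$, and the vector $(a-b,a^2-b^2)$ determines $(a,b)$ unless it is zero. Hence
\begin{equation}\label{sidon}
r_2(u)\leq6\qquad(u\neq0).
\end{equation}
It follows that $r_3\leq6\rho+Nf$. As $\rho=N$ on $\sS$, we obtain
\begin{equation}\label{rho}
\rho\leq r_3\leq7\rho .
\end{equation}

The only external result needed for our upper bounds is the following theorem of Lewko \cite[Theorem 1]{Le1}; see also \cite{MX}.

\begin{lemma}\label{st}
Any $m$ points and $n$ lines in $\F_p^2$ determine at most $3(mn)^{2/3}+m+n+mn/p$ incidences.
\end{lemma}

We transfer this to translates of $\sS$ by the usual change of variables.

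\begin{lemma}\label{rich}
There is a constant $k_0\geq 2$ such that for all $X\subseteq\F_p^2$ and $k\geq k_0$,
\[ |\{v:\one_X*f(v)\geq k\}|\ll|X|^2k^{-3}+|X|k^{-1}. \]
\end{lemma}

\begin{proof}
Let $Y$ be the set on the left, and let $I$ count the pairs $(u,v)\in X\times Y$ with $v-u\in\sS$. Thus $I\geq k|Y|$. The equation $v_2-u_2=(v_1-u_1)^2$ says that the point $(v_1,v_2-v_1^2)$ lies on the line $y=-2u_1x+u_1^2+u_2$. Distinct $v$ give distinct points, and distinct $u$ give distinct lines. Applying Lemma \ref{st} twice, the second time with $X$ and $Y$ interchanged, we get
\[ I\ll(|X||Y|)^{2/3}+|X|+|Y|+|X||Y|/p . \]
If $|X||Y|\leq N^6$, the first term absorbs the last, because $N^2\ll p$. Otherwise, we have directly that $I\leq N\min\{|X|,|Y|\}\leq(|X||Y|)^{2/3}$. In both cases $k|Y|\ll(|X||Y|)^{2/3}+|X|+|Y|$, and the lemma follows if $k_0$ is large enough.
\end{proof}

Since $\one_X*f\leq N$, summing over dyadic values of $k$ shows that, for any $H\geq1$,
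\begin{equation}\label{trunc}
\sum_{v\,:\,k_0\leq\one_X*f(v)\leq H}(\one_X*f)(v)^3\lesssim|X|^2+H^2|X| .
\end{equation}
The values below $k_0$ contribute $O(N|X|)$ to the third moment. Taking $H=N$, we deduce that
\begin{equation}\label{sets}
\n{\one_X*f}_3^3\lesssim|X|^2+N^2|X|\quad\text{and}\quad\n{\one_X*f}_6^6\lesssim N^3|X|^2+N^5|X| .
\end{equation}

To iterate these bounds, we define, for $q>1$ and any non-zero $g:\F_p^2\to[0,\infty)$,
\[ D_q(g)=N^3\big(\n g_q/\n g_1\big)^{q/(q-1)} . \]
For instance, $D_q(\one_X)=N^3/|X|$, and
\begin{equation}\label{JD}
J_s(A)\leq N^{2s-3}D_2(r_s).
\end{equation}
By H\"older's inequality, $D_q(g)$ is non-decreasing in $q$. By the triangle inequality, $D_q(g*f)\leq D_q(g)$.

\begin{lemma}\label{smooth}
Let $g$ be a non-zero function on $\F_p^2$ with values in $\{0,1,\dots,N^s\}$. Then
\[ D_3(g*f)^2\lesssim D_2(g)+\frac{D_3(g)^2}{N}\quad\text{and}\quad D_6(g*f)^5\lesssim D_3(g)^4+\frac{D_6(g)^5}{N}. \]
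\end{lemma}

\begin{proof}
There are $O_s(\log N)$ non-empty sets $X_j=\{v: 2^j\leq g(v)<2^{j+1}\}$, and each satisfies $2^j|X_j|^{1/q}\leq\n g_q$. Hence \eqref{sets} and the triangle inequality give
\[ \n{g*f}_3^3\lesssim\n g_{3/2}^3+N^2\n g_3^3\quad\text{and}\quad\n{g*f}_6^6\lesssim N^3\n g_3^6+N^5\n g_6^6 . \]
We now normalise, using $\n{g*f}_1=N\n g_1$, and recall that $D_{3/2}(g)\leq D_2(g)$.
\end{proof}

We finish this section by decomposing the support of $\rho$. For $Q\subseteq\F_p^2$, let
\[ d_Q(u)=\one_P(u)\,|\{x\in\sS:u+x\in Q\}| . \]
We call a non-empty set $Q$ \emph{regular of level} $\tau\geq1$ if every $w\in Q$ satisfies
\begin{equation}\label{reg}
\tau\leq\rho(w)<2\tau\quad\text{and}\quad d_Q*f(w)\geq\frac{\tau^2|Q|}{8N^2}.
\end{equation}

\begin{lemma}\label{part}
The support of $\rho$ can be partitioned into $O((\log N)^2)$ regular sets.
\end{lemma}

\begin{proof}
The support has at most $N^3$ elements, and $1\leq\rho\leq N$ on it. It therefore suffices to show that any non-empty set $X$ on which $\tau\leq\rho<2\tau$ contains a regular set of size at least $|X|/2$, since we can then exhaust each dyadic level set of $\rho$ in $O(\log N)$ steps.

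Form the bipartite graph in which $u\in P$ is joined to $w\in X$ when $w-u\in\sS$. The degree of $w$ is $\rho(w)$. Put $\alpha=\tau|X|/(4N^2)$. For as long as possible, delete a vertex of $P$ of current degree less than $\alpha$, or a vertex of $X$ of current degree less than $\tau/2$. Deletions of the first kind remove at most $\alpha|P|\leq\tau|X|/4$ edges in total, and a vertex of $X$ must lose more than $\tau/2$ of these edges before it can be deleted. So the set $Q$ of surviving vertices of $X$ has $|Q|\geq|X|/2$. Each $w\in Q$ has at least $\tau/2$ surviving neighbours $u$, and each of these has $d_Q(u)\geq\alpha$. This gives \eqref{reg}.
\end{proof}

\section{Proofs of Theorems \ref{t3} and \ref{t4}}

Fix a partition as in Lemma \ref{part}. We call its members \emph{pieces}. A piece $Q$ is \emph{large} if $|Q|\geq N^2$, and \emph{small} otherwise. To a piece $Q$ of level $\tau$ we attach the quantities
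\[ R=\frac{\tau^2|Q|}{N^3},\qquad L=\frac{N^3}{\tau|Q|},\qquad T=\frac{N^3}{|Q|},\qquad Z=D_2(\one_Q*f), \]
suppressing their dependence on $Q$. Up to constants, $Q$ contributes $RN^3$ to $\n{r_3}_2^2$ and receives a proportion $1/L$ of all three-fold sums, while $Z$ is the normalised additive energy between $Q$ and $\sS$. We have $\n\rho_1\leq N^3$, and \eqref{sets} gives $\tau^3|Q|\leq\n\rho_3^3\lesssim N^4$. Thus
\begin{equation}\label{basic}
\tau=RL,\qquad T=RL^2,\qquad L\geq1,\qquad R^2L\lesssim N .
\end{equation}
Another application of \eqref{sets} shows that
\begin{equation}\label{l3}
\n{\tau\one_Q*f}_3^3\lesssim
\begin{cases}N^6R/L&\text{if $Q$ is large,}\\ N^6&\text{if $Q$ is small.}\end{cases}
\end{equation}

We also need two quantities that do not depend on the piece, namely
\[ \Lambda=\max\big(\{1\}\cup\{R/L:Q\text{ is large}\}\big)\quad\text{and}\quad W=1+N^{-9/2}\n{r_4}_{12/5}^2 . \]
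By \eqref{rho}, we have the pointwise bound
\begin{equation}\label{dec}
r_4\ll\sum_Q\tau\one_Q*f .
\end{equation}
Together with \eqref{basic} and \eqref{l3}, this gives
\begin{equation}\label{lam}
\n{r_4}_3^3\lesssim N^6\Lambda\quad\text{and}\quad\Lambda\lesssim N^{1/2}.
\end{equation}
Finally, for a large piece we put
\[ E=(N\Lambda/R^3)^{1/2}. \]
Note that $E^2\geq N/(R^2L)\gtrsim1$. We can now state our two energy estimates, whose proofs are deferred to \S4.

\begin{lemma}\label{low}
Every large piece with $R\geq1$ satisfies $Z\gtrsim R^{5/2}LN^{-1}E^{-1/2}$.
\end{lemma}

\begin{lemma}\label{up}
Every large piece satisfies $Z\lesssim N^2R^{-4}+L^3(EW)^{3/5}$.
\end{lemma}

We begin with Theorem \ref{t4}, since its proof supplies a bound for $W$ that is needed for Theorem \ref{t3}.

\begin{proof}[Proof of Theorem \ref{t4}]
We claim that
\begin{equation}\label{W}
W\lesssim N^{7/27}.
\end{equation}
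For a piece $Q$, write $h=\tau\one_Q*f$. Then $\n h_1=N^4/L$ and $\n h_2^2=N^5Z/L^2$. If $Q$ is small, H\"older's inequality and \eqref{l3} give
\[ \n h_{12/5}^2\leq\n h_1^{1/4}\n h_3^{7/4}\lesssim N^{9/2}, \]
while if $Q$ is large, they give
\[ \n h_{12/5}^2\leq\n h_2\n h_3\lesssim N^{9/2}Z^{1/2}R^{1/3}L^{-4/3}. \]
By \eqref{dec}, either $W\lesssim1$, in which case \eqref{W} holds, or some large piece satisfies
\begin{equation}\label{W1}
W\lesssim Z^{1/2}R^{1/3}L^{-4/3}.
\end{equation}
Fix such a piece. As $T\leq N$, Lemma \ref{smooth} yields $Z\leq D_3(\one_Q*f)\lesssim T^{1/2}=R^{1/2}L$, and so
\begin{equation}\label{W2}
W\lesssim R^{7/12}L^{-5/6}.
\end{equation}

We now apply Lemma \ref{up}. If $Z\lesssim N^2R^{-4}$, then \eqref{W1} gives $W\lesssim NR^{-5/3}$. Combining this with \eqref{W2}, we find that
\[ W^{27}\lesssim(R^{7/12})^{20}(NR^{-5/3})^7=N^7 . \]
If instead $Z\lesssim L^3(EW)^{3/5}$, we use the bound $E\lesssim N^{3/4}R^{-3/2}$, which follows from \eqref{lam}. Then \eqref{W1} and \eqref{W2} give
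\[ W^{7/10}\lesssim L^{1/6}R^{1/3}E^{3/10}\lesssim N^{9/40}\big(R^{7/12}L^{-5/6}\big)^{-1/5}\lesssim N^{9/40}W^{-1/5}, \]
that is, $W\lesssim N^{1/4}$. Since $1/4<7/27$, this proves \eqref{W}.

It follows that
\[ D_2(r_4)\leq D_{12/5}(r_4)\leq W^{6/7}\lesssim N^{2/9}=N^{\eta_4}. \]
For $s\geq4$, we have $D_3(r_s)^2\leq D_3(r_4)^2\lesssim N^{1/2}$ by \eqref{lam}. Hence Lemma \ref{smooth} gives
\[ D_2(r_{s+1})^2\leq D_3(r_{s+1})^2\lesssim D_2(r_s)+1 . \]
By induction, $D_2(r_s)\lesssim N^{\eta_s}$ for all $s\geq4$, and the theorem follows from \eqref{JD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By \eqref{rho}, we have $J_3(A)\leq\n{r_3}_2^2\lesssim N^3\max_QR$. For a small piece,
\[ RN^3=(\tau^3|Q|)^{2/3}|Q|^{1/3}\lesssim N^{10/3}, \]
so we need only consider large pieces with $R\geq1$. For any such piece, Lemmas \ref{low} and \ref{up}, together with \eqref{W}, show that
\[ R^{5/2}LN^{-1}E^{-1/2}\lesssim N^2R^{-4}+L^3E^{3/5}N^{7/45}. \]
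If the first term on the right is the larger, we raise this inequality to the fourth power, and otherwise to the twentieth. On substituting $E^2=N\Lambda/R^3$, we see that
\begin{equation}\label{alt}
R^{29}L^4\lesssim N^{13}\Lambda\qquad\text{or}\qquad R^{83}\lesssim N^{307/9}L^{40}\Lambda^{11}.
\end{equation}

We first use \eqref{alt} to bound $\Lambda$. If $\Lambda>1$, then some large piece has $R=\Lambda L\geq1$. Since $L\geq1$, applying \eqref{alt} to this piece gives $\Lambda^{28}\lesssim N^{13}$ or $\Lambda^{72}\lesssim N^{307/9}$. As $13/28<307/648$, we conclude in all cases that
\[ \Lambda\lesssim N^{\lambda},\qquad\text{where}\quad\lambda=307/648 . \]

Now take any large piece with $R\geq1$. The first alternative in \eqref{alt} implies that $R\ll N^{0.47}$. In the second, we insert the bound $L\lesssim N/R^2$ from \eqref{basic} and note that $307/9=72\lambda$, obtaining $R^{163}\lesssim N^{40+83\lambda}$. Since
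\[ \frac{40+83\lambda}{163}=\frac12-\frac{1411}{105624}\quad\text{and}\quad\frac{1411}{105624}>\frac1{75}, \]
there is an absolute constant $c>1/75$ such that
\begin{equation}\label{final}
J_3(A)\ll|A|^{7/2-c}.
\end{equation}
This proves the theorem.
\end{proof}

\section{Energy estimates for regular sets}

In this section, $Q$ is a large piece of level $\tau$, so that $T\leq N$. For $x\in\sS$, let
\[ Q_x=\{w\in Q:w-x\in P\}. \]
Each $w\in Q$ lies in exactly $\rho(w)$ of these sets. Both Lemma \ref{low} and Lemma \ref{up} depend on the following control of their intersections.

\begin{lemma}\label{codeg}
With sums running over ordered pairs of distinct $x,y\in\sS$, we have
\[ \sum_{x\neq y}|Q_x\cap Q_y|\ll N^3R\quad\text{and}\quad\sum_{x\neq y}|Q_x\cap Q_y|^2\lesssim N^4R^2E . \]
\end{lemma}

\begin{proof}
The first sum is at most $\sum_{w\in Q}\rho(w)^2\leq4N^3R$. Each $w\in Q_x\cap Q_y$ gives a different representation $x-y=(w-y)+(x-w)$ with both summands in $P$. Hence $|Q_x\cap Q_y|\leq r_4(x-y)$, and \eqref{sidon} and \eqref{lam} imply that
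\[ \sum_{x\neq y}|Q_x\cap Q_y|^3\leq6\n{r_4}_3^3\lesssim N^6\Lambda . \]
By the Cauchy--Schwarz inequality, the second sum is $\lesssim(N^9R\Lambda)^{1/2}=N^4R^2E$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{low}]
For $z\in Q+\sS$, define
\[ V_z=\{x\in\sS:z-x\in Q\},\qquad n(z)=|V_z|=\one_Q*f(z). \]
We say that $x,y\in V_z$, not necessarily distinct, are adjacent if $z-x-y\in P$, and we let $m(z)$ be the number of ordered adjacent pairs. Setting $u=z-x-y$, we see that $\sum_zm(z)$ counts the triples $(u,x,y)\in P\times\sS^2$ with $u+x,u+y\in Q$. Since $\sum_ud_Q(u)=\sum_{w\in Q}\rho(w)\geq\tau|Q|$, it follows that
\begin{equation}\label{edges}
\sum_zm(z)=\sum_{u\in P}d_Q(u)^2\geq\frac{\tau^2|Q|^2}{N^2}=RN|Q|=R\sum_zn(z).
\end{equation}

For $y,y'\in V_z$, let $b_z(y,y')$ be the number of $x\in V_z$ adjacent to both $y$ and $y'$. Let $B(z)$ be the sum of $b_z(y,y')^3$ over those $y,y'\in V_z$ for which $y\neq y'$ and $b_z(y,y')\geq k_0$. The pairs omitted here contribute at most $(1+k_0)n(z)^2$ to $\sum_{y,y'}b_z(y,y')$. So the Cauchy--Schwarz and H\"older inequalities give
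\[ \frac{m(z)^2}{n(z)}\leq\sum_{y,y'\in V_z}b_z(y,y')\ll n(z)^2+n(z)^{4/3}B(z)^{1/3}, \]
and therefore
\begin{equation}\label{mz}
m(z)\ll n(z)^{3/2}+n(z)^{7/6}B(z)^{1/6}.
\end{equation}

An element $x\in\sS$ is counted by $b_z(y,y')$ precisely when $z-x\in Q_y\cap Q_{y'}$. Thus
\[ b_z(y,y')=\one_{Q_y\cap Q_{y'}}*f(z). \]
Moreover, $b_z(y,y')\leq\rho(z-y)<2\tau$, because $z-y\in Q$. For each fixed pair $y\neq y'$, we may therefore sum over $z$ using \eqref{trunc} with $H=2\tau$. By Lemma \ref{codeg}, this gives
\begin{equation}\label{Bz}
\sum_zB(z)\lesssim\sum_{y\neq y'}\big(|Q_y\cap Q_{y'}|^2+\tau^2|Q_y\cap Q_{y'}|\big)\lesssim N^4R^2E+\tau^2N^3R\lesssim N^4R^2E,
\end{equation}
where the last step uses $\tau^2=RT\leq RN$ and $E\gtrsim1$.

Now $\sum_zn(z)=N^4/T$, and we put
\[ \nu=\frac{\sum_zn(z)^2}{\sum_zn(z)}=\frac{ZN}{T}. \]
By H\"older's inequality, $\sum_zn(z)^{1+\theta}\leq\nu^\theta\sum_zn(z)$ for $0\leq\theta\leq1$, and
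\[ \sum_zn(z)^{7/6}B(z)^{1/6}\leq\Big(\sum_zn(z)^{7/5}\Big)^{5/6}\Big(\sum_zB(z)\Big)^{1/6}. \]
We sum \eqref{mz} over $z$, divide by $\sum_zn(z)$, and use \eqref{edges} and \eqref{Bz}. The result is
\[ R\lesssim\nu^{1/2}+\nu^{1/3}(R^2ET)^{1/6}. \]
Hence $\nu\gtrsim R^2$ or $\nu\gtrsim R^2(ET)^{-1/2}$. Since $T=RL^2\geq1$ and $E\gtrsim1$, the latter bound holds in either case. We conclude that
\[ Z=\nu T/N\gtrsim R^2T^{1/2}N^{-1}E^{-1/2}=R^{5/2}LN^{-1}E^{-1/2}.\qedhere \]
\end{proof}

The next argument follows the pattern of \cite{SS, Sh}, with Lemma \ref{codeg} in the role played there by the third energy of a convex set.

\begin{proof}[Proof of Lemma \ref{up}]
As $EW\gtrsim1$, we may assume that $Z\geq L^3$. By \eqref{basic}, we then have
\[ Z\geq1\quad\text{and}\quad T^2/N=L^3\cdot R^2L/N\lesssim Z . \]
Write $g_j=\one_Q*r_j$ for $j=1,2,3$. Recall that $D_q(\one_Q)=T\leq N$ and $D_2(g_1)=Z$. Repeated use of Lemma \ref{smooth} gives
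\[ D_3(g_1)^2\lesssim T,\qquad D_3(g_2)^2\lesssim Z+T/N\ll Z, \]
and then
\[ D_6(g_1)^5\lesssim T^4,\qquad D_6(g_2)^5\lesssim T^2+\frac{T^4}N,\qquad D_6(g_3)^5\lesssim Z^2+\frac{T^2}N+\frac{T^4}{N^2}\lesssim Z^2 . \]
Since $\n{g_j}_1=N^j|Q|$ and $D_2(g_2)\leq D_3(g_2)$, we obtain
\begin{equation}\label{gj}
\n{g_1}_2^2=N^{-1}|Q|^2Z,\qquad\n{g_2}_2^2\lesssim N|Q|^2Z^{1/2},\qquad\n{g_3}_6\lesssim N^{1/2}|Q|Z^{1/3}.
\end{equation}

For $w,w'\in Q$, let $c(w,w')$ be the number of $x\in\sS$ with $w,w'\in Q_x$. We shall estimate the quantity
\[ \Sigma=\sum_{x\in\sS}\n{\one_{Q_x}*r_2}_2^2=\sum_{w,w'\in Q}c(w,w')\,r_4(w-w') \]
in two ways. First, $d_Q(u)=\sum_{x\in\sS}\one_{Q_x}(u+x)$, so the Cauchy--Schwarz inequality gives $\n{d_Q*r_2}_2^2\leq N\Sigma$. By \eqref{reg}, we have $d_Q*f\geq(RN/8)\one_Q$, and hence $d_Q*r_2\geq(RN/8)g_1$. In view of \eqref{gj}, this shows that
\begin{equation}\label{S1}
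R^2|Q|^2Z\ll\Sigma .
\end{equation}

In the other direction, every integer $c\geq0$ satisfies $c\leq1+(c(c-1))^{1/2}$. Moreover,
\[ \sum_{w,w'\in Q}r_4(w-w')=\n{g_2}_2^2\quad\text{and}\quad\sum_{w,w'\in Q}c(w,w')\big(c(w,w')-1\big)=\sum_{x\neq y}|Q_x\cap Q_y|^2 . \]
Thus the Cauchy--Schwarz inequality, Lemma \ref{codeg} and \eqref{gj} yield
\begin{equation}\label{S2}
\Sigma\lesssim N|Q|^2Z^{1/2}+(N^4R^2E)^{1/2}\Big(\sum_{w,w'\in Q}r_4(w-w')^2\Big)^{1/2}.
\end{equation}
To bound the last sum, we use $\one_Q(w')\leq r_3(w')/\tau$ and put $z=w-w'$. As $r_3$ is even, H\"older's inequality and \eqref{gj} give
\begin{equation}\label{S3}
\sum_{w,w'\in Q}r_4(w-w')^2\leq\frac1\tau\sum_zg_3(z)r_4(z)^2\leq\frac1\tau\n{g_3}_6\n{r_4}_{12/5}^2\lesssim\frac{N^5|Q|Z^{1/3}W}{\tau}.
\end{equation}

We now compare \eqref{S1} with \eqref{S2}. If the first term in \eqref{S2} is the larger, then $Z\lesssim N^2R^{-4}$. Otherwise, squaring and applying \eqref{S3} and \eqref{basic}, we find that
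\[ Z^{5/3}\lesssim\frac{N^9EW}{R^2\tau|Q|^3}=\frac{T^3EW}{R^3L}=L^5EW . \]
So $Z\lesssim L^3(EW)^{3/5}$ in this case, as required.
\end{proof}

\section{Proofs of Theorem \ref{tsd} and Corollary \ref{cor}}

For Theorem \ref{tsd}, we translate half of the variables and reduce to a variant of the Pach--Sharir count of right angles \cite{PS}. A similar count is used for the paraboloid in \cite[\S6.1]{Le1}.

\begin{proof}[Proof of Theorem \ref{tsd}]
We may assume that $p$ is odd. After rearranging \eqref{sys}, we see that $J_3(A)$ counts the solutions in $A$ of $a_1^j+a_2^j-a_3^j=b_1^j+b_2^j-b_3^j$ for $j=1,2$. Subtracting the quadratic equation from the square of the linear one gives the equivalent system
\begin{equation}\label{fac}
a_1+a_2-a_3=b_1+b_2-b_3,\qquad(a_1-a_3)(a_2-a_3)=(b_1-b_3)(b_2-b_3).
\end{equation}
The products vanish for at most $4|A|^3$ solutions. Let $J'$ be the number of the others.

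Let $X=A\times(A+A)$ and $m=|X|$, so that $|A|^2\leq m\leq K|A|^2$. To each solution counted by $J'$ and each $t\in A$, we associate the three points $v_i=(a_i,b_i+t)\in X$. The first equation in \eqref{fac} recovers $t$ from these points, so we obtain $|A|J'$ distinct triples. By the second equation, the lines $v_3v_1$ and $v_3v_2$ have slopes $\sigma$ and $1/\sigma$ for some $\sigma\in\F_p\setminus\{0\}$. Write $k(v,\sigma)$ for the number of points of $X\setminus\{v\}$ on the line through $v$ of slope $\sigma$. Then
\[ |A|J'\leq\sum_{v\in X}\sum_{\sigma\neq0}k(v,\sigma)k(v,1/\sigma)\leq\sum_{v\in X}\sum_{\sigma\neq0}k(v,\sigma)^2\leq\sum_{\ell}|\ell\cap X|^3, \]
where $\ell$ runs over the non-vertical lines with at least two points of $X$. Each such line has at most $|A|$ points of $X$.

Put $k_1=4(1+m/p)$. Since two points determine a line, the lines with fewer than $k_1$ points contribute $O(k_1m^2)$. For $k\geq k_1$, Lemma \ref{st} shows that $O(m^2k^{-3}+mk^{-1})$ lines have at least $k$ points. Summing over dyadic $k\leq|A|$, we conclude that
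\[ |A|J'\ll m^2\log|A|+m|A|^2+m^3/p\ll K^2|A|^4\log|A|+K^3|A|^6/p.\qedhere \]
\end{proof}

The corollary follows by a standard dyadic decomposition, as in \cite[\S6]{MM}.

\begin{proof}[Proof of Corollary \ref{cor}]
Normalise so that $\n{\mathfrak a}_2=1$. For integers $0\leq j\leq\log_2|A|$, let $\mathfrak a_j$ be the restriction of $\mathfrak a$ to the set $A_j=\{a\in A:2^{-j-1}<|\mathfrak a(a)|\leq2^{-j}\}$, and note that $|A_j|\leq4^{j+1}$. The remaining values of $\mathfrak a$ have modulus at most $1/|A|$, so they contribute at most $1$ to $|F_{\mathfrak a}|$. By orthogonality and \eqref{final},
\[ \n{F_{\mathfrak a_j}}_{L^6}^6\leq2^{-6j}J_3(A_j)\ll2^{-6j}|A_j|^3|A|^{1/2-c}\ll|A|^{1/2-c}. \]
The triangle inequality now gives $\n{F_{\mathfrak a}}_{L^6}\ll|A|^{1/12-c/6}\log(2|A|)$. This suffices, since $c>1/75$.
\end{proof}

\end{document}
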